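# Universal exchange for several classes of morphisms, and six functors without compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher identified the universal category receiving two functors that satisfy exchange, when one of them is defined on all morphisms. We solve this problem for any finite family of classes of morphisms satisfying a condition on diagonals. No class need contain the others, and no factorization of prescribed shape or truncatedness is assumed. A morphism of the universal category is a morphism $f$ together with a K-theoretic decomposition of its tangent class. This gives a necessary and sufficient criterion for gluing in the sense of Deligne and Liu–Zheng. It also removes the compactification hypothesis from the construction of 3-functor formalisms whenever one of the two classes is truncated.

## 1. Introduction

### 1.1. Setting

"Category" means $\infty$-category. A *class* in a category $\mathcal C$ is a wide subcategory $F$ such that all base changes of morphisms of $F$ exist and lie in $F$. It is *closed under diagonals* if $f\in F$ implies $\Delta_f\in F$; this is equivalent to being left cancellable. It is *truncated* if each of its morphisms is $n$-truncated for some $n$.

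Let $E_1,\dots,E_r\subseteq\mathcal C$ be wide subcategories, and let $E$ be the subcategory they generate. A *grid* is a functor $[n_1]\times\dots\times[n_r]\to\mathcal C$ whose arrows in direction $i$ lie in $E_i$ and whose rectangles in two distinct directions are cartesian. Grids form an $r$-simplicial space $\mathrm{Pull}(E_1,\dots,E_r)$. An *exchange theorem* with values in $\mathcal D$ is a map
$$\mathrm{Pull}(E_1,\dots,E_r)\longrightarrow \mathrm{Map}([\bullet]\times\dots\times[\bullet],\mathcal D).$$
It consists of functors $E_i\to\mathcal D$ that agree on objects and commute coherently along cartesian squares.

Exchange theorems are corepresented by a category $\mathcal G=\mathcal G(E_1,\dots,E_r)$. It has functors $E_i\to\mathcal G$, written $f\mapsto[f]_i$, and a projection $\pi:\mathcal G\to E$. A *twist* is a morphism of $\mathcal G$ lying over an equivalence. Let $\overline{\mathcal G}$ be the localization of $\mathcal G$ at the twists.

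We use the following notation from [F]. For a class $F$, let $\mathrm{Vect}_F(x)$ be the category of retractions $x\to e\to x$ with $e\to x$ in $F$. Let $S_n\mathrm{Vect}_F(x)$ be the space of diagrams $(e_{ab})_{0\le a\le b\le n}$ in it such that $e_{aa}=0$, the maps $e_{ab}\to e_{a'b}$ lie in $F$, and all rectangles are cartesian.

The category associated with this simplicial space is $B\mathcal K_F(x)$, where $\mathcal K_F(x)$ is Yuan's partial K-theory [Y]. This is a commutative monoid in spaces, with addition induced by products. Its group completion $K_F(x)$ is Waldhausen K-theory. The tangent bundle of $f:x\to y$ in $F$ is $T_f=(x\to x\times_yx\to x)$.

For a presheaf $M$ of commutative monoids, $\mathcal C^M\to\mathcal C$ denotes the cartesian fibration classified by $x\mapsto BM(x)$. Its morphisms are pairs $(f:x\to y,\ \xi\in M(x))$, and $(g,\eta)(f,\xi)=(gf,f^*\eta+\xi)$.

### 1.2. Previous results

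The best results I know on $\mathcal G$ are the following.

* **Liu–Zheng** [LZ, Theorem 5.4], extending Deligne's gluing. Let $I,P$ be classes closed under diagonals. Suppose that $E=P\circ I$, meaning that every morphism of $E$ is $pj$ with $j\in I$ and $p\in P$, and that $I\cap P$ is truncated. Then $\mathcal G(I,P)\simeq E$. Their theorem allows additional directions and can be iterated, with these hypotheses at each step.
* **Fisher** [F, main theorem]. For any class $F$, one has $\mathcal G(\mathcal C,F)\simeq\mathcal C^{\mathcal K_F}$.

The constructions of 3-functor formalisms by Mann [M, Proposition A.5.10], Heyer–Mann [HM, Proposition 3.3.3] and Cnossen–Lenz–Linskens [CLL] all assume $E=P\circ I$. Carmeli–Kapon–Nissan [CKN] do not assume this, but they start from a formalism already defined on spans and extend it to 2-morphisms. Dauser–Kuijper [DK] proposed K-theory as a measure of non-uniqueness in the absence of truncatedness.

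### 1.3. New results

Write $\mathcal K_i=\mathcal K_{E_i}$ and $K_i=K_{E_i}$. Call a morphism $f$ *neat* if $f$ and $\Delta_f$ lie in the same $E_i$.

**Theorem A.** *Let $E_1,\dots,E_r$ be classes in $\mathcal C$, generating the class $E$.*

*(1) There is an equivalence $\mathcal G(\mathcal C,E_1,\dots,E_r)\simeq\mathcal C^{\mathcal K_1\times\dots\times\mathcal K_r}$. It sends $f\in\mathcal C$ to $(f;0,\dots,0)$ and $f\in E_i$ to $(f;0,\dots,T_f,\dots,0)$. It induces a commutative square*
$$
\begin{array}{ccc}
\mathcal G(E_1,\dots,E_r)&\longrightarrow&E^{\mathcal K_1\times\dots\times\mathcal K_r}\\
{\scriptstyle\pi}\big\downarrow&&\big\downarrow{\scriptstyle +}\\
E&\xrightarrow{\ f\mapsto(f,T_f)\ }&E^{\mathcal K_E}.
\end{array}\tag{$\square$}
$$

*(2) If every morphism of $E$ is a composite of neat morphisms, then $(\square)$ is cartesian. Thus a morphism $x\to y$ of $\mathcal G$ consists of*
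$$f:x\to y\text{ in }E,\qquad \xi_i\in\mathcal K_i(x),\qquad \text{a path }\ \xi_1+\dots+\xi_r\simeq T_f\ \text{ in }\mathcal K_E(x).$$

*(3) Assume only that $E$ is closed under diagonals. Then $(\square)$ becomes cartesian on replacing $\mathcal G$ by $\overline{\mathcal G}$ and $\mathcal K$ by $K$.*

Fisher's theorem is the case $r=1$ of (1), and our proof does not use it. The main new statements are (2) and (3), in which none of the functors need be defined on all of $E$. For example, (2) applies to the pair (proper, smooth). In general $\pi$ has no section, so $\mathcal G$ is not of Fisher's form $E^M$. Neither hypothesis can be dropped. These examples are in §8.

**Theorem B.** *Suppose each $E_i$ is closed under diagonals, and define the spectrum*
$$\Gamma(x)=\mathrm{fib}\big(K_1(x)\oplus\dots\oplus K_r(x)\to K_E(x)\big).$$
*Then $\Gamma(x)$ is connective, and $\pi:\mathcal G\to E$ is a right fibration with fibres $B\Gamma(x)$. In particular, $\pi$ is an equivalence if and only if $\Gamma=0$. Moreover:*

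*(a) If all but at most one of the $E_i$ are truncated, then $\Gamma=0$.*

*(b) For two classes $I,P$ with $E=P\circ I$, one has $\Gamma\simeq K_{I\cap P}$.*

Part (b) extends the Liu–Zheng equivalence to non-truncated $I\cap P$. Part (a) needs no factorization hypothesis, and its truncatedness hypothesis is automatic in an ordinary category.

**Theorem C.** *Let $\mathcal C$ have finite products. Let $I,P$ be classes closed under diagonals, and let $E$ consist of all finite composites of their morphisms. Assume $\Gamma=0$; for instance, assume that $I$ or $P$ is truncated. Let $D:\mathcal C^{\mathrm{op}}\to\mathrm{CAlg}(\mathrm{Cat})$ satisfy the following.*

*(i) For $j\in I$, the functor $j^*$ has a left adjoint $j_\sharp$ satisfying base change and the projection formula.*

*(ii) For $p\in P$, the functor $p^*$ has a right adjoint $p_*$ satisfying base change and the projection formula.*

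*(iii) For $j\in I$ and $p\in P$ with a common target, and their base changes $j',p'$ along each other, the map $j_\sharp p'_*\to p_*j'_\sharp$ is invertible.*

*Then $D$ extends to a lax symmetric monoidal functor $\mathrm{Span}(\mathcal C,E)\to\mathrm{Cat}$ with $j_!=j_\sharp$ and $p_!=p_*$.*

The condition $E=P\circ I$ already fails for open immersions and proper maps of complex analytic spaces. The map $\mathbb Z\to\mathbb C\to\mathbb P^1\to\mathrm{pt}$ lies in $E$, but an infinite discrete space is not open in a compact analytic space.

## 2. Formal preliminaries

Write $\mathrm{ac}$ for the left adjoint of the nerve $N$ from categories to simplicial spaces, $|\mathcal A|$ for groupoid completion, and $\mathrm{Un}$ for cartesian unstraightening. For a simplicial object $\mathcal X$ in categories, put
$$\|\mathcal X\|=\int^{[m]\in\Delta}\mathcal X_m\times[m].$$
A natural transformation is *cartesian* if all its naturality squares are. We use three standard facts.

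**(F1)** The functor $\mathrm{ac}$ preserves finite products. For a bisimplicial space $B$ there are natural equivalences
$$\mathrm{ac}(\mathrm{diag}\,B)\simeq\|m\mapsto\mathrm{ac}\,B_{m,\bullet}\|\simeq\|n\mapsto\mathrm{ac}\,B_{\bullet,n}\|.$$
Likewise $\mathcal G=\mathrm{ac}(\mathrm{diag}\,\mathrm{Pull})$. In each case the functors being compared preserve colimits in each variable and agree on representables. Every object of $\mathcal G$ is equivalent to one coming from $\mathcal C$, and every morphism is a composite of equivalences and morphisms $[f]_i$.

**(F2)** For $A:\mathcal B^{\mathrm{op}}\to\mathrm{Cat}$ one has $\mathrm{Un}A=\int^bA(b)\times\mathcal B_{/b}$ [GHN, Theorem 1.1]. A colimit of localization functors is the localization at the images of the inverted morphisms. In particular, $\mathrm{Un}$ and $\|-\|$ take objectwise localizations to localizations.

**(F3)** Pullback along a cartesian or cocartesian fibration preserves colimits of categories over its base [AF]. Consequently, if $\mathcal Z\to\mathcal B[W^{-1}]$ is a cartesian fibration, then $\mathcal Z$ is the localization of $\mathcal Z|_{\mathcal B}$ at the cartesian morphisms over $W$. To see this, pull back the presentation $\mathcal B[W^{-1}]=\mathcal B\sqcup_{\coprod_W[1]}\coprod_W[0]$.

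**Lemma 2.1.** *The category $\|\mathcal X\|$ is naturally the localization of $\mathrm{Un}\mathcal X$ at the collection $W_{\mathcal X}$ of cartesian morphisms over maps of $\Delta$ that preserve the last vertex.*

*Proof.* The last vertex functor $\Delta_{/[m]}\to[m]$ is natural in $[m]$. It has the fully faithful right adjoint $k\mapsto([k]\subseteq[m])$, and the unit maps preserve last vertices. It is therefore the localization at the maps preserving last vertices. Apply (F2). ∎

**Lemma 2.2.** *Let $p:\mathcal X\to\mathcal Y$ be a map of simplicial objects in categories. Assume that:*

* *each $p_m$ is a cartesian fibration, and the simplicial operators preserve cartesian morphisms;*
* *the last vertex maps induce equivalences $\mathcal X_m\simeq\mathcal Y_m\times_{\mathcal Y_0}\mathcal X_0$.*

*Then $\|\mathcal X\|\to\|\mathcal Y\|$ is a cartesian fibration, and its pullback to $\mathcal Y_0$ is $\mathcal X_0$.*

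*Proof.* Put $P=\mathrm{Un}(p)$. A morphism of $\mathrm{Un}\mathcal X$ whose image in $\mathrm{Un}\mathcal Y$ is cartesian over $\Delta$ is $P$-cartesian if and only if it is cartesian over $\Delta$. Also, every $p_m$-cartesian morphism is $P$-cartesian. This follows from the first assumption and the formula
$$\mathrm{Map}_{\mathrm{Un}\mathcal X}(X',X)=\coprod_{\alpha:[n]\to[m]}\mathrm{Map}_{\mathcal X_n}(X',\alpha^*X)\qquad(X'\in\mathcal X_n,\ X\in\mathcal X_m).\tag{2.1}$$
Every morphism of $\mathrm{Un}\mathcal Y$ is a fibrewise morphism followed by a cartesian one. Hence $P$ is a cartesian fibration.

By the second assumption, its classifying functor inverts $W_{\mathcal Y}$. So $P$ is pulled back from a cartesian fibration $\mathcal Z\to\|\mathcal Y\|$. By (F3), $\mathcal Z$ is the localization of $\mathrm{Un}\mathcal X$ at the $P$-cartesian morphisms over $W_{\mathcal Y}$. These form $W_{\mathcal X}$, so $\mathcal Z=\|\mathcal X\|$. Restricting to $\mathcal Y_0\subseteq\mathrm{Un}\mathcal Y$ gives the last claim. ∎

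A *marked category* is a category with a list of wide subcategories, at most one of which fails to be a class. A *marked functor* is one that preserves grids. We write $\mathcal G[\mathcal C]$ and $\overline{\mathcal G}[\mathcal C]$ when the marking is understood. Both are functorial for marked functors.

**Lemma 2.3.** *Let $q:\mathcal C'\to\mathcal C$ be a right fibration or a projection $\mathcal C_{x/}\to\mathcal C$. Mark $\mathcal C'$ by preimages. Then*
$$\mathcal G[\mathcal C']\simeq\mathcal C'\times_{\mathcal C}\mathcal G[\mathcal C].$$
*For right fibrations, the same holds for $\overline{\mathcal G}$.*

*Proof.* The functor $q$ preserves and reflects the pullbacks occurring in grids. Lifting a grid $[n]^r\to\mathcal C$ amounts to lifting its last vertex, or its first vertex in the case of $\mathcal C_{x/}$. Either way, it amounts to lifting its diagonal. So $\mathrm{diag}\,\mathrm{Pull}$ for $\mathcal C'$ is the base change of that for $\mathcal C$ along $N\mathcal C'\to N\mathcal C$.

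For any simplicial space $X$ over $N\mathcal C$, the map
$$\mathrm{ac}(N\mathcal C'\times_{N\mathcal C}X)\to\mathcal C'\times_{\mathcal C}\mathrm{ac}X$$
is an equivalence. Indeed, it is one for simplices, and both sides preserve colimits, the right side by (F3). This proves the first claim. The second follows from (F3), since $q$ is conservative. ∎

**Lemma 2.4.** *Let $\eta:F\to F'$ be a cartesian transformation of marked functors whose components lie in the $i$-th marked subcategory. It induces a transformation $\mathcal G[F]\to\mathcal G[F']$ with components $[\eta_x]_i$, and likewise for $\overline{\mathcal G}$.*

*Proof.* Mark $[1]$ by all morphisms in direction $i$ and by identities in the other directions. Then $\mathcal G[[1]]=[1]$. The functor $\mathcal C\times[1]\to\mathcal C'$ defined by $\eta$ is marked, because the image of a rectangle in a grid is a pasting of its image under $F$ or $F'$ with at most one naturality square. By (F1), $\mathcal G[\mathcal C\times[1]]=\mathcal G[\mathcal C]\times[1]$. The resulting transformation descends to the localizations because both functors preserve twists. ∎

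## 3. Proof of Theorem A(1)

Put $\mathcal G^+=\mathcal G(\mathcal C,E_1,\dots,E_r)$. Write $[f]_0$ for the image of $f\in\mathcal C$ in the extra direction, and call such morphisms *horizontal*.

For $x\in\mathcal C$, let $\mathcal P_n(x)$ be the category of $(E_1,\dots,E_r)$-grids $[n]^r\to\mathcal C_{x/}$ and cartesian transformations. Lemma 2.3 and (F1) give, naturally in $x$,
$$\mathcal H(x):=\mathcal C_{x/}\times_{\mathcal C}\mathcal G^+\simeq\|\mathcal P_\bullet(x)\|.$$
The horizontal morphisms of $\mathcal H(x)$ are those coming from $\mathcal P_0(x)=\mathcal C_{x/}$. By (F2), the localization of $\mathcal H(x)$ at them is
$$A(x)=\mathrm{ac}\big(n\mapsto|\mathcal P_n(x)|\big).$$

**Step 1: a coreflection.** Fix $x$. Grids can be pulled back along any map to their last vertex, so the last vertex functor $\mathcal P_n(x)\to\mathcal C_{x/}$ is a right fibration. Its fibre $\mathcal S_n$ over the initial object $\mathrm{id}_x$ is a groupoid and a coreflective full subcategory. The coreflection is $X\mapsto x\times_{X(n,\dots,n)}X$. Consequently $\mathcal S_n\simeq|\mathcal P_n(x)|$, and for $S\in\mathcal S_n$ the functor $\mathrm{Map}(S,-)$ inverts every morphism of $\mathcal P_n(x)$.

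Let $\mathcal U=\mathrm{Un}\,\mathcal P_\bullet(x)$, let $W$ be as in Lemma 2.1, and let $\mathcal U_0\subseteq\mathcal U$ be the full subcategory on the objects of the $\mathcal S_n$. By (2.1), $\mathrm{Map}_{\mathcal U}(S,-)$ inverts all fibrewise morphisms when $S\in\mathcal U_0$. Hence the fibrewise coreflections define a right adjoint $\rho:\mathcal U\to\mathcal U_0$ to the inclusion, and $\rho$ inverts fibrewise morphisms.

Suppose $\alpha:[m]\to[n]$ preserves the last vertex. Then $\alpha^*\mathcal S_n\subseteq\mathcal S_m$. Since $\mathcal S_m$ is a groupoid, every morphism of $\mathcal U_0$ over $\alpha$ lies in $W$. Thus $\rho(W)\subseteq W$, and the adjunction descends to an adjunction
$$\mathcal U_0[(W\cap\mathcal U_0)^{-1}]\rightleftarrows\mathcal U[W^{-1}]=\mathcal H(x)$$
with invertible unit.

The essential image of the left adjoint consists of the objects equivalent to $\mathrm{id}_x$. It is therefore the fibre $\mathcal G^+_x\subseteq\mathcal H(x)$. The right adjoint inverts horizontal morphisms, and the counit at $u\in\mathcal C_{x/}$ is the horizontal morphism $\mathrm{id}_x\to u$. We conclude:

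* the composite $\mathcal G^+_x\to\mathcal H(x)\to A(x)$ is an equivalence;
* the functor $\mathrm{Map}_{\mathcal H(x)}(\mathrm{id}_x,-)$ inverts horizontal morphisms.

For $f:x\to y$, the space $\mathrm{Map}_{\mathcal H(x)}(\mathrm{id}_x,f)$ is the fibre of $\mathrm{Map}_{\mathcal G^+}(x,y)\to\mathrm{Map}_{\mathcal C}(x,y)$ over $f$. So the second statement, for all $x$, says that each $[h]_0$ is cartesian over $\mathcal C$.

**Step 2: straightening.** We have $\mathrm{Un}\,\mathcal H=\mathrm{Fun}([1],\mathcal C)\times_{\mathcal C}\mathcal G^+$. Identity arrows give a functor over $\mathcal C$,
$$\mathcal G^+\to\mathrm{Un}\,\mathcal H\to\mathrm{Un}\,A.$$
The first functor sends $u:x\to y$ over $f$ to the morphism $\mathrm{id}_x\to f$ of $\mathcal H(x)$ defined by $u$, followed by a cartesian morphism. So the composite sends horizontal morphisms to cartesian ones. By Step 1, it is a map of cartesian fibrations that preserves cartesian morphisms and is an equivalence on fibres. It is therefore an equivalence.

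**Step 3: identification of $A$.** For a morphism $u\to v$ of $\mathcal C_{x/}$ lying in $E$, put
$$\mathrm{fib}(u\to v)=x\times_vu\in\mathrm{Vect}_E(x).$$
For $X\in\mathcal P_n(x)$ and $a\le b$, define
$$\tau_i(X)_{ab}=\mathrm{fib}\big(X(b,\dots,b,a,b,\dots,b)\to X(b,\dots,b)\big),$$
with $a$ in position $i$. This construction is natural in $[n]$, commutes with base change in $x$, and inverts cartesian transformations.

Let $X^i_a=X(n,\dots,a,\dots,n)$ be the $i$-th axis through the last vertex. Since $X$ is a grid, $\tau_i(X)_{ab}\simeq\mathrm{fib}(X^i_a\to X^i_b)$. Hence $\tau_i(X)\in S_n\mathrm{Vect}_{E_i}(x)$, and we get a natural simplicial map
$$\tau:|\mathcal P_\bullet(x)|\to\prod_iS_\bullet\mathrm{Vect}_{E_i}(x).$$

To see that $\tau$ is an equivalence, restrict it to $\mathcal S_n$. Grids correspond to their $r$ axes by taking iterated fibre products. Points of $S_n\mathrm{Vect}_{E_i}(x)$ correspond to their last columns by taking fibres. So both sides are the space of $r$-tuples of chains $e^i_0\to\dots\to e^i_n=\mathrm{id}_x$ in $\mathcal C_{x/}$, with the $i$-th chain in $E_i$. Under these identifications, $\tau$ is the identity.

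Thus $A\simeq\prod_iB\mathcal K_i$. The horizontal functor factors through $\mathrm{Un}|\mathcal P_0(-)|=\mathcal C$, which is the zero section. For $f:x\to y$ in $E_i$, the $i$-th label of $[f]_i$ is $\mathrm{fib}(\mathrm{id}_x\to f)=T_f$, and its other labels are zero.

**Step 4: the square.** Restricting grids along the diagonal $[n]\to[n]^r$ gives a functor
$$\mu:\mathcal G^+\to\mathcal G(\mathcal C,E),$$
compatible with the construction of Step 2. The object $X(a,\dots,a)$ is the fibre product of the $X(b,\dots,a,\dots,b)$ over $X(b,\dots,b)$. Hence the natural map
$$\mathrm{fib}\big(X(a,\dots,a)\to X(b,\dots,b)\big)\longrightarrow\prod_i\tau_i(X)_{ab}$$
is an equivalence in $\mathrm{Vect}_E(x)$. This identifies $\mu$ with the sum map $\mathcal C^{\prod\mathcal K_i}\to\mathcal C^{\mathcal K_E}$. The restriction of $\mu$ along $\mathcal G\to\mathcal G^+$ is $\pi$ followed by the functor $f\mapsto(f,T_f)$. This gives $(\square)$. ∎

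## 4. Cartesian lifts

The diagonal of $gf$ is $\Delta_f$ followed by a base change of $\Delta_g$. So under either hypothesis of Theorem A(2) or A(3), the class $E$ is closed under diagonals.

It follows that $E$ has pullbacks, and that $E\to\mathcal C$ preserves and reflects them. Replacing $\mathcal C$ by $E$ changes neither the grids, nor the categories $\mathrm{Vect}$, nor the square $(\square)$. **In §§4–5 we therefore assume $\mathcal C=E$.**

The next proposition takes the place of a factorization hypothesis. It turns Verdier's diagonal trick, which is also the starting point of [F], into an adjunction.

**Proposition 4.1.** *Let $h:y\to z$ lie in $E_i$. Then $[h]_i$ is cartesian for $\overline{\mathcal G}\to\mathcal C$. If $\Delta_h\in E_i$, then it is already cartesian for $\mathcal G\to\mathcal C$.*

*Proof.* Let $\mathcal L$ denote $\overline{\mathcal G}$ in the first case and $\mathcal G$ in the second. Composition with $h$ and pullback along $h$ form an adjunction of marked functors
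$$L:\mathcal C_{/y}\rightleftarrows\mathcal C_{/z}:R.$$
Put $\tilde L=\mathcal L[L]$ and $\tilde R=\mathcal L[R]$. The counit $\varepsilon$ is cartesian, and its components are base changes of $h$. Lemma 2.4, in direction $i$, gives $\tilde\varepsilon:\tilde L\tilde R\to\mathrm{id}$.

Factor $\Delta_h$ as
$$y=u_0\to u_1\to\dots\to u_k=y\times_zy$$
with each step in some $E_j$. In the second case take $k=1$ and $j=i$. The two projections give maps $s,t:u_l\to y$. Define a marked endofunctor of $\mathcal C_{/y}$ by
$$F_l(v)=v\times_{y,s}u_l,$$
regarded over $y$ through $t$.

Then $F_0=\mathrm{id}$ and $F_k=RL$, and the unit $\eta$ is the composite of the transformations $F_l\to F_{l+1}$. Each of these is cartesian, and its components are base changes of $u_l\to u_{l+1}$. Applying Lemma 2.4 to each and composing gives $\tilde\eta:\mathrm{id}\to\tilde R\tilde L$.

The two triangle composites
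$$\tilde\varepsilon\tilde L\circ\tilde L\tilde\eta,\qquad\tilde R\tilde\varepsilon\circ\tilde\eta\tilde R$$
are invertible. In the first case their components lie over identities, so they are images of twists. In the second case their components are obtained by applying $[-]_i$ to the triangle identities for $L\dashv R$.

It follows that
$$\mathrm{Map}(v,\tilde Rw)\to\mathrm{Map}(\tilde Lv,w),\qquad a\mapsto\tilde\varepsilon_w\circ\tilde La,$$
is an equivalence. Indeed, its two composites with $b\mapsto\tilde Rb\circ\tilde\eta_v$ are given by composition with the triangle composites.

Take $v=(f:x\to y)$ and $w=\mathrm{id}_z$. Then $\tilde Rw=\mathrm{id}_y$ and $\tilde\varepsilon_w=[h]_i$. By Lemma 2.3, the equivalence becomes
$$[h]_i\circ-:\ \mathrm{Map}_{\mathcal L}(x,y)_f\xrightarrow{\ \simeq\ }\mathrm{Map}_{\mathcal L}(x,z)_{hf},$$
where the subscripts denote fibres over the mapping spaces of $\mathcal C$. As this holds for every $f$, the morphism $[h]_i$ is cartesian. ∎

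**Corollary 4.2.** *The functor $\overline{\mathcal G}\to\mathcal C$ is a right fibration. Under the hypothesis of A(2), $\mathcal G\to\mathcal C$ is a cartesian fibration. Its cartesian morphisms are, up to equivalence, the composites of morphisms $[h]_i$ with $h,\Delta_h\in E_i$.*

*Proof.* Composites of the morphisms in Proposition 4.1 supply cartesian lifts of all morphisms of $\mathcal C$, and cartesian lifts are unique. In $\overline{\mathcal G}$, every morphism is a composite of equivalences and morphisms $[h]_i$, so every morphism is cartesian. ∎

## 5. Proof of Theorem A(2) and A(3)

We compute $\mathcal G^+$ again, realizing the two simplicial directions in the other order.

Let $\mathcal Y_m$ be the category of functors $[m]\to\mathcal C$ and cartesian transformations. The last vertex functor $\mathcal Y_m\to\mathcal C$ is a right fibration, and we mark $\mathcal Y_m$ by preimages. A right fibration induces equivalences on slices, so $\mathcal Y_m$ has pullbacks and inherits the hypothesis of A(2) or A(3).

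On the slice over $Y\in\mathcal Y_m$, evaluation at $a\in[m]$ is the base change functor $\mathcal C_{/Y(m)}\to\mathcal C_{/Y(a)}$. Hence the simplicial operators of $\mathcal Y_\bullet$ preserve pullbacks and markings.

A grid $[n]^r\to\mathcal Y_m$ is the same as a $(\mathcal C,E_1,\dots,E_r)$-grid $[m]\times[n]^r\to\mathcal C$. By (F1), the functor $\mu$ of §3 is therefore
$$\mathcal G^+=\|\mathcal G[\mathcal Y_\bullet]\|\longrightarrow\|\mathcal Y_\bullet\|=\mathcal G(\mathcal C,E),$$
and the horizontal arrows of $(\square)$ are the maps from simplicial degree zero.

**Proof of (2).** By Corollary 4.2, each $\mathcal G[\mathcal Y_m]\to\mathcal Y_m$ is a cartesian fibration. The simplicial operators preserve the condition $h,\Delta_h\in E_i$, so they preserve cartesian morphisms. By Lemma 2.3,
$$\mathcal G[\mathcal Y_m]\simeq\mathcal Y_m\times_{\mathcal C}\mathcal G.$$
Lemma 2.2 now says that $(\square)$ is cartesian. ∎

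**Proof of (3).** If a class $F$ is closed under diagonals, then every map $0\to e$ in $\mathrm{Vect}_F(x)$ lies in $F$. The fibre sequence $\Omega e\to0\to e$ then shows that $[e]$ is invertible. So $\mathcal K_F=K_F$. In particular, $\|\mathcal Y_\bullet\|=\mathcal C^{K_E}$ is a right fibration over $\mathcal C$.

Put $\mathcal Z=\|\overline{\mathcal G}[\mathcal Y_\bullet]\|$. By Corollary 4.2 and Lemmas 2.3 and 2.2, $\mathcal Z\to\mathcal C^{K_E}$ is a cartesian fibration whose pullback along $f\mapsto(f,T_f)$ is $\overline{\mathcal G}$. The latter functor is essentially surjective, so all fibres of $\mathcal Z\to\mathcal C^{K_E}$ are groupoids. Hence $\mathcal Z\to\mathcal C$ is a right fibration, and in particular is conservative.

By (F2), $\mathcal G^+\to\mathcal Z$ is a localization at certain morphisms lying over equivalences of $\mathcal C$. By conservativity, it inverts all such morphisms. So $\mathcal Z$ is the fibrewise groupoid completion of $\mathcal G^+=\mathcal C^{\prod\mathcal K_i}$, which is $\mathcal C^{\prod K_i}$. Its map to $\mathcal C^{K_E}$ is induced by $\mu$, and hence is the sum. ∎

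## 6. Proof of Theorem B

Every morphism of every $E_i$ is neat, and all the partial K-theories involved are grouplike. By Theorem A(2), $\pi$ is a right fibration whose fibre over $x$ is the fibre of $\prod BK_i(x)\to BK_E(x)$.

For $e\in\mathrm{Vect}_E(x)$, factor $e\to x$ into morphisms of the $E_i$. This gives a finite tower
$$e=e_0\to e_1\to\dots\to e_k=0\tag{6.1}$$
whose successive fibres lie in the categories $\mathrm{Vect}_{E_i}(x)$. So $\bigoplus\pi_0K_i(x)\to\pi_0K_E(x)$ is surjective. Thus $\Gamma(x)$ is connective, and the fibre of $\pi$ is $B\Gamma(x)$.

For (a) and (b) we stabilize, as in [DK]. Fix $x$. If $F$ is closed under diagonals, then $\mathrm{Vect}_F(x)$ is pointed with finite limits, and all its morphisms lie in $F$. The category
$$\mathcal T_F=\mathrm{colim}\big(\mathrm{Vect}_F(x)\xrightarrow{\Omega}\mathrm{Vect}_F(x)\xrightarrow{\Omega}\cdots\big)$$
is stable. K-theory commutes with filtered colimits, and $\Omega$ acts on it by $-1$ by additivity [B]. Hence $K_F(x)=K(\mathcal T_F)$.

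If $F\subseteq E$, then $\mathcal T_F$ is a full stable subcategory of $\mathcal T_E$. If $F$ is truncated, then $\mathcal T_F=0$, since a sufficiently high loop object of a truncated pointed object is zero.

**Proof of (a).** Suppose $E_2,\dots,E_r$ are truncated. By (6.1), $\mathcal T_E$ is generated as a stable category by the $\mathcal T_{E_i}$. So $\mathcal T_E=\mathcal T_{E_1}$ and $\Gamma=0$. ∎

**Proof of (b).** Put $\mathcal T=\mathcal T_E$, $\mathcal A=\mathcal T_I$, $\mathcal B=\mathcal T_P$ and $\mathcal N=\mathcal A\cap\mathcal B$. An object $e\in\mathrm{Vect}_E(x)$ has image in $\mathcal T_F$ exactly when $\Omega^ne\in\mathrm{Vect}_F(x)$ for all large $n$. So $\mathcal N=\mathcal T_{I\cap P}$. We must show that
$$\mathrm{cofib}\big(K(\mathcal N)\to K(\mathcal A)\big)\longrightarrow\mathrm{cofib}\big(K(\mathcal B)\to K(\mathcal T)\big)\tag{6.2}$$
is an equivalence. We use three standard theorems on stable categories.

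* *Verdier's lemma* [KS, Proposition 10.2.6]. If every map from an object of $\mathcal A$ to an object of $\mathcal B$ factors through $\mathcal N$, then $\mathcal A/\mathcal N\to\mathcal T/\mathcal B$ is fully faithful.
* *Localization* [HLS]. A thick subcategory and its Verdier quotient give a cofibre sequence of connective K-theory spectra.
* *Cofinality* [T, HLS]. If $\mathcal D\subseteq\mathcal D'$ is dense, the cofibre of $K(\mathcal D)\to K(\mathcal D')$ is the discrete group $K_0(\mathcal D')/K_0(\mathcal D)$. An object has class zero in this group exactly when it lies in $\mathcal D$.

Factoring $e\to x$ as a morphism of $I$ followed by one of $P$, and shifting, shows:

$(*)$ Every $e\in\mathcal T$ lies in a fibre sequence $a\to e\to b$ with $a\in\mathcal A$ and $b\in\mathcal B$.

The following deduction from $(*)$ is known for triangulated categories; see [JK]. Given $g:a\to b$ with $a\in\mathcal A$ and $b\in\mathcal B$, choose a sequence $a'\to\mathrm{fib}(g)\to b'$ as in $(*)$. Then $g$ factors through $n=\mathrm{cofib}(a'\to a)\in\mathcal A$. There is a fibre sequence $b'\to n\to b$, so $n\in\mathcal N$. Thus $\mathcal A/\mathcal N\to\mathcal T/\mathcal B$ is fully faithful. By $(*)$ it is an equivalence.

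Let $\mathcal N'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal T$ be the thick closures of $\mathcal N$ and $\mathcal B$. They are the kernels of the two quotient functors, so $\mathcal N'=\mathcal A\cap\mathcal B'$. By localization, (6.2) is an equivalence with $\mathcal N',\mathcal B'$ in place of $\mathcal N,\mathcal B$. By cofinality, it remains to show that
$$K_0(\mathcal N')/K_0(\mathcal N)\to K_0(\mathcal B')/K_0(\mathcal B)$$
is bijective.

Every element of either group is the class of an object. The map is injective because $\mathcal N'\cap\mathcal B=\mathcal N$. For surjectivity, apply $(*)$ to $e\in\mathcal B'$. Then $a\in\mathcal A\cap\mathcal B'=\mathcal N'$, and $[a]=[e]$ in the target. ∎

## 7. Proof of Theorem C

Step 1 is the new input. Steps 2 and 3 follow the method of Liu–Zheng and Mann [M, Appendix A.5].

**Step 1: spans.** Let $\mathrm{Span}(\mathcal C;I,P)$ be obtained from $\mathrm{Pull}(\mathcal C,I,P)$ by reversing the first direction and applying $\mathrm{ac}\circ\mathrm{diag}$. The same procedure applied to $\mathrm{Pull}(\mathcal C,E)$ gives the usual category $\mathrm{Span}(\mathcal C,E)$ ([LZ, Theorem 4.27]; see also [RS, Theorem 1.1]).

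Let $\mathcal Y_m$ now be the category of functors $[m]\to\mathcal C$ and cartesian transformations with components in $E$. Its last vertex functor is a right fibration over $E$. Mark $\mathcal Y_m$ by the preimages of $I$ and $P$. As in §5, (F1) identifies the comparison $\mathrm{Span}(\mathcal C;I,P)\to\mathrm{Span}(\mathcal C,E)$ with
$$\int^m\mathcal G[\mathcal Y_m]\times[m]^{\mathrm{op}}\longrightarrow\int^m\mathcal Y_m\times[m]^{\mathrm{op}}.$$
By Lemma 2.3 and Theorem B,
$$\mathcal G[\mathcal Y_m]\simeq\mathcal Y_m\times_E\mathcal G(I,P)\simeq\mathcal Y_m.$$
So the comparison is an equivalence.

**Step 2: adjoints.** Applying $D$ to a grid gives a functor $[l]^{\mathrm{op}}\times[m]^{\mathrm{op}}\times[n]^{\mathrm{op}}\to\mathrm{Cat}$. In such a diagram one may pass to adjoints in one direction, provided that the adjoints exist and all squares involving that direction satisfy the Beck–Chevalley condition [HA, Corollary 4.7.4.18]. This operation is natural in the indexing categories, since it compares the two straightenings of a bicartesian fibration.

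Base change in (i) allows us to pass to left adjoints in the second direction. Base change in (ii), together with (iii), then allows us to pass to right adjoints in the third. We obtain a map of trisimplicial spaces
$$\mathrm{Pull}(\mathcal C,I,P)_{l,m,n}\to\mathrm{Map}([l]^{\mathrm{op}}\times[m]\times[n],\mathrm{Cat}).$$
By Step 1 this is a functor $\mathrm{Span}(\mathcal C,E)\to\mathrm{Cat}$ extending $D$, with $j_!=j_\sharp$ and $p_!=p_*$. Neither products in $\mathcal C$ nor tensor products have been used so far.

**Step 3: tensor products.** Let $\mathcal C'=((\mathcal C^{\mathrm{op}})^{\sqcup})^{\mathrm{op}}$. Its objects are finite families $(x_s)_{s\in S}$. A morphism $(x_s)_{s\in S}\to(y_t)_{t\in T}$ is a partially defined map $\alpha:T\to S$ together with maps $x_{\alpha(t)}\to y_t$. For a class $F$, let $F'$ be the class of morphisms with $\alpha$ bijective and all components in $F$.

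The operad $\mathrm{Span}(\mathcal C,E)^\otimes$ is $\mathrm{Span}(\mathcal C',E')$. A lax symmetric monoidal functor to $\mathrm{Cat}$ is a functor on it that takes each family, via the inert maps, to the product of the values on its members ([M, Appendix A.5]; [HA, Proposition 2.4.1.7]). This condition concerns only the restriction to $\mathcal C'^{\mathrm{op}}$. The given $D$ corresponds to a functor
$$D':\mathcal C'^{\mathrm{op}}\to\mathrm{Cat},\qquad(x_s)\mapsto\prod_sD(x_s).$$
So it suffices to apply Steps 1 and 2 to $(\mathcal C',I',P',D')$.

The classes $I',P'$ are closed under diagonals and generate $E'$. Since $\mathrm{Vect}_{F'}((x_s))=\prod_s\mathrm{Vect}_F(x_s)$, we again have $\Gamma=0$. The existence of adjoints and condition (iii) hold componentwise.

For base change, pasting reduces us to a morphism of $I'$ or $P'$ with a single non-identity component. It also reduces us to base change along four kinds of morphism: componentwise morphisms, those that forget a component, those that insert a unit, and those that merge two equal components. The first case is base change for $D$. The next two are immediate. The last is the projection formula. ∎

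## 8. Examples

**8.1. Proper and smooth morphisms.** Let $\mathcal C$ be the category of schemes of finite type over a field $k$. Let $P$ be the proper morphisms and $S$ the smooth separated ones. By Nagata's theorem, $E$ consists of all separated morphisms and is generated by proper maps and open immersions. These are neat. Also $K_P=K_E=0$ by truncatedness. Theorem A(2) gives
$$\mathcal G(P,S)\simeq E^{\mathcal K_S}.$$
Thus every exchange theorem between functors $p_*$ for proper $p$ and $f_\sharp$ for smooth separated $f$ determines a functor $f\mapsto f_!$ on $E$ and coherent Thom twists. One has $p_!=p_*$ and $f_\sharp\simeq f_!\Sigma^{T_f}$. Fisher's theorem, applied to the category of proper maps, gives the last formula only for smooth proper $f$.

**8.2. The hypothesis of A(2) cannot be weakened to that of A(3).** Replace $P$ in 8.1 by the closed immersions, the pair of classes used in [Ay]. The new $E$ is closed under diagonals, and A(3) gives $\overline{\mathcal G}\simeq E^{K_S}$.

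However, $\mathcal G\to E^{\mathcal K_S}$ misses the morphism $(\mathbb A^1\to\mathrm{Spec}\,k,\ 0)$. Indeed, if a composite of closed immersions and smooth maps has a label of rank zero at a point, then its smooth steps are étale at the images of that point. The composite is then unramified there.

**8.3. The hypothesis of A(3) cannot be dropped.** Let $E_1=E_2$ be the surjections of finite-dimensional vector spaces. The two labels of a morphism of $\mathcal G$ have nonnegative ranks. For a twist these ranks sum to zero, so both vanish. Hence labels in $\overline{\mathcal G}$ also have nonnegative ranks. But the pullback in A(3) contains $(\mathrm{id};\xi,-\xi)$ for every virtual vector space $\xi$.

In the last two examples $\mathcal C$ is stable, and $I,P$ consist of the maps with fibre in given stable subcategories $\mathcal A,\mathcal B$. These classes are closed under diagonals. Taking fibres identifies $\mathrm{Vect}_I$, $\mathrm{Vect}_P$ and $\mathrm{Vect}_E$ with the constant presheaves on $\mathcal A$, $\mathcal B$ and the stable subcategory they generate.

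**8.4. Without factorizations, $I\cap P$ does not determine $\Gamma$.** In $\mathrm{Perf}(\mathbb P^1_k)$, let $\mathcal A$ be generated by $\mathcal O$, and let $\mathcal B$ consist of the complexes with finite support. Then $I\cap P$ consists of equivalences. The class $[\mathcal O_0]-[\mathcal O_\infty]$ is nonzero in $K_0(\mathcal B)$. It vanishes in $K_0$ of the generated subcategory, which contains $\mathcal O(1)$. So $\Gamma\ne0$, and $\mathcal G(I,P)\to E$ is not an equivalence.

**8.5. The projection need not have a section.** Let $R=k[[s,t]]$ and $\mathcal C=\mathrm{Perf}(R)$. Let $\mathcal A$ and $\mathcal B$ consist of the complexes killed by inverting $s$ and $t$, respectively.

First, $E=P\circ I$. Consider a composite $x\to y\to z$ of a morphism of $P$ followed by one of $I$. Its fibre $e$ lies in a sequence $b\to e\to a$ with $b\in\mathcal B$ and $a\in\mathcal A$. Some $t^n$ kills the boundary map $a\to b[1]$, so $t^n:a\to a$ lifts to a map $a\to e$. Its cofibre is an extension of $a/t^n$ by $b$, and lies in $\mathcal B$. Then $x\to\mathrm{cofib}(a\to x)\to z$ is a factorization in the required order.

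By Theorem B(b), $\pi_0\Gamma=K_0(\mathcal A\cap\mathcal B)$. The class $[k]$ is nonzero in this group, as the alternating sum of lengths shows. The space $\mathrm{End}_E(R)$ is discrete, so $\pi_0\mathrm{End}_{\mathcal G}(R)$ is an extension of it by $\pi_0\Gamma$. This extension is central, because the K-theory presheaves are constant and labels compose by addition.

The commuting maps $s\in I$ and $t\in P$ give a comparison map $g:R\to R\times_{s,R,t}R$. Its fibre is a shift of the Koszul complex, hence of $k$. So $g$ lies in $F=I\cap P$.

In $\mathcal G(F,F)=F^{K_F}$, the two images of $g$ differ by $\gamma=[T_g]=\pm[k]$. The functor $\mathcal G(F,F)\to\mathcal G(I,P)$ induces the equivalence of Theorem B(b) on fibres. So $[g]_P=[g]_I\,\gamma$ in $\mathcal G(I,P)$, with $\gamma\ne0$. Exchange for the pullback square gives
$$[s]_I[t]_P=[t]_P[s]_I\,\gamma.$$
Since the extension is central, no lifts of $s$ and $t$ commute. Therefore $\pi$ has no section.
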